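\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The optimal eigenvalue repulsion estimate and its extremal
potentials for the one-dimensional tight binding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest level spacing that a discrete 1D Hamiltonian
on $N$ sites can have when its potential is \emph{arbitrary} with values
in $[0,W]$. For Dirichlet and for Neumann boundary conditions it equals
$AN^{-1}\exp(-\gamma N+\beta N^{1/3})(1+O(N^{-1/3}))$, where
$2\cosh\gamma=W+2$ and the constants $A$ and $\beta$ are explicit. For
large $N$ every extremal potential is, up to inversion, a symmetric
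square double well with wells of width of order $N^{1/3}$. We also prove
a closed-form bound with the optimal rate $\gamma$, which improves the
bounds of Last and Simon and of Rivkind, Krivolapov, Fishman and Soffer
for every $N$ and $W$. As applications we obtain sharp exponents for
clusters of eigenvalues, on a chain and on a ring, and for the
derivative of an eigenfunction with respect to the potential.
\end{abstract}

\section{Introduction}

We study the tight binding Hamiltonian on a chain of $N\ge2$ sites,
\begin{equation}
(Hu)_n=u_{n-1}+\varepsilon_nu_n+u_{n+1},\qquad 1\le n\le N,
\end{equation}
with $u_0=\sigma u_1$ and $u_{N+1}=\sigma u_N$. Here $\sigma=0$ gives
Dirichlet and $\sigma=1$ gives Neumann boundary conditions. The only
assumption on the potential is $0\le\varepsilon_n\le W$, where $W>0$.
Let $E_1<\dots<E_N$ be the eigenvalues. The best repulsion estimate that
holds for all such potentials is the number
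\begin{equation}
\delta_N=\min_{\varepsilon\in[0,W]^N}\ \min_{1\le j<N}\,(E_{j+1}-E_j).
\label{eq:delta}
\end{equation}
Rivkind, Krivolapov, Fishman and Soffer \cite{RKFS} bounded the rotation
speed of the Pr\"ufer angle and obtained
\begin{equation}
\delta_N\ge\frac{\pi(\eta^{-1}-1)}{\eta^{-N}-1},\label{eq:RKFS}
\end{equation}
where their constant $\eta<1$ solves $\eta+\eta^{-1}=(W+1)^2+2$. They
left the question of optimality open. In the Dirichlet case an earlier
theorem of Last and Simon \cite[Theorem 2.3]{LS} gives
$\delta_N\ge(\rho-1)/(\rho^N-1)$ with $\rho=(W+2)^2+2$. Exponential
separation of this kind is a standard tool in localization theory, see
\cite[Lemma 4.1]{FSW} and \cite[Lemma 2.5]{HSY}.

In the next section we compute $\delta_N$ up to a factor tending to one,
and identify the minimizing potentials for large $N$. The correct
exponential rate is
\begin{equation}
\gamma=\operatorname{arccosh}(1+W/2).
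\end{equation}
For large $W$ this is about half of the two rates above. For small $W$
it behaves like $\sqrt W$, while those rates stay away from zero. The
exponent also has a second term, of order $N^{1/3}$, which depends on
the boundary condition. In Section \ref{sec:app} we apply the results to
clusters of eigenvalues, to periodic boundary conditions and to the
sensitivity of eigenfunctions.

The closest results concern the continuum. Kirsch and Simon \cite{KS}
proved a universal lower bound on splittings whose exponential factor is
saturated by tunnelling. Ashbaugh, Harrell and Svirsky \cite{AHS} showed
that minimal gaps under $L^p$ constraints come from tunnelling through a
single barrier, and in some cases identified the minimizer as a double
well. Our first variation argument, with the monotone ratio of two
eigenfunctions, follows \cite{AB,AHS}; see \cite{JJ} for convex
potentials on a path. Our closed-form bound starts from a variant of the
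variation of parameters estimate \cite[Theorem 2.2]{LS}. The splitting
of a given double well is a classical computation, see e.g.\ \cite{Ha}.

The lattice problem \eqref{eq:delta} needs three further steps. First,
all $N-1$ gaps must be compared with an accuracy better than
$\exp(N^{1/3})$. We do this by showing that each node of a solution is
preceded by a long stretch over which the solution has no net growth.
Second, the symmetry of a minimizer must be proved, and we derive it
from a Wronskian identity. Third, on a lattice the first variation
allows intermediate values of the potential at the two ends of the
barrier. We exclude them by a second variation.

We use Sturm oscillation theory and Floquet theory for Jacobi matrices
\cite[Chapters 4 and 7]{Te}, in forms recalled below. We also use
Markov's inequality \cite[Section 5.1]{BE}: a polynomial $p$ of degree
at most $n$ satisfies, on any compact interval $I$,
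\begin{equation}
\max_I|p'|\le\frac{2n^2}{|I|}\max_I|p|.\label{eq:Markov}
\end{equation}

\section{Optimal lower bound on level spacings}

\subsection{Main Result}

For integers $\nu\ge1$ put
\begin{equation}
\beta_\nu=\frac32\left(\frac{\nu^2\pi^2\gamma^2}{\sinh\gamma}\right)^{1/3},
\qquad \theta=1-\sigma+\coth\frac\gamma2,
\qquad A=4\gamma(W+4)e^{-\gamma\theta}.
\end{equation}

\begin{thm}[optimal eigenvalue repulsion]\label{thm:main}
Fix $W>0$ and $\sigma\in\{0,1\}$, and let $\nu=2-\sigma$. Then, as
$N\to\infty$,
\begin{equation}
\delta_N=\frac AN\exp\left(-\gamma N+\beta_\nu N^{1/3}\right)
\left(1+O(N^{-1/3})\right).\label{eq:main}
\end{equation}
Moreover, there is $N_0(W)$ such that for $N\ge N_0(W)$ every minimizing
pair $(\varepsilon,j)$ in \eqref{eq:delta} has the form
\begin{equation}
j=N-1,\qquad
\varepsilon_n=\begin{cases}0,&\ell<n\le N-\ell,\\ W,&\text{otherwise,}\end{cases}
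\qquad \ell=\frac{\beta_\nu}{3\gamma}N^{1/3}+O(1),\label{eq:extremal}
\end{equation}
or, in the Dirichlet case only, is the image of such a pair under
$(\varepsilon,N-1)\mapsto(W-\varepsilon,1)$.
\end{thm}

The second theorem has the same exponential rate and holds for chains of
any length.

\begin{thm}\label{thm:explicit}
For all $N\ge2$, $W>0$ and $\sigma\in\{0,1\}$,
\begin{equation}
\delta_N\ge\frac{2\sinh\gamma}{\sum_{p=1}^{N-1}\sinh p\gamma}
\ge4(e^\gamma-1)\sinh\gamma\;e^{-\gamma N}.\label{eq:explicit}
\end{equation}
\end{thm}

\subsection{Setup}

It is convenient to work with $V=W-\varepsilon\in[0,W]^N$ and
$h=W+2-H$, so that
\begin{equation}
(hu)_n=(2+V_n)u_n-u_{n-1}-u_{n+1}.
\end{equation}
We also allow the auxiliary boundary condition $\sigma=-1$. The
eigenvalues $\lambda_j=W+2-E_{N+1-j}$ of $h$ are simple, and they lie in
$[0,W+4]$ by Gershgorin's theorem. Conjugating $W+4-h$ by
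$u_n\mapsto(-1)^nu_n$ gives the symmetry
\begin{equation}
(\sigma,\ V,\ \lambda_j)\longmapsto(-\sigma,\ W-V,\ W+4-\lambda_{N+1-j}).
\label{eq:flip}
\end{equation}

Extend $V$ by zero to $\mathbb Z$ and consider, for real $x$, the
recursion
\begin{equation}
y_{n+1}=(2+V_n-x)y_n-y_{n-1}.\label{eq:rec}
\end{equation}
For an interval $I$ of integers let $D_I(x)$ be the determinant of the
tridiagonal matrix with diagonal $(2+V_n-x)_{n\in I}$ and off-diagonal
entries $-1$, with $D_\emptyset=1$. Every solution of \eqref{eq:rec}
satisfies, for $a<b$,
\begin{equation}
y_{b+1}=D_{[a+1,b]}\,y_{a+1}-D_{[a+2,b]}\,y_a,\qquad
y_a=D_{[a+1,b]}\,y_b-D_{[a+1,b-1]}\,y_{b+1}.\label{eq:transfer}
\end{equation}
We measure its size by $Y_n=\max\{|y_n|,|y_{n+1}|\}$. The determinant of
order $n$ with constant diagonal $s$ is denoted by $U_n(s)$. Thus
\begin{equation}
U_n(2\cos k)=\frac{\sin(n+1)k}{\sin k},\qquad
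U_n(2\cosh\kappa)=\frac{\sinh(n+1)\kappa}{\sinh\kappa},
\end{equation}
and $|U_n(s)|\le n+1=U_n(2)$ for $|s|\le2$.

\begin{defn}
The \emph{boundary solution} is the solution of \eqref{eq:rec} with
$y_0=\sigma$ and $y_1=1$. A site $b$ is a \emph{node} of a solution if
$y_b\ne0$ and $y_by_{b+1}\le0$.
\end{defn}

Let $P(x)=\det(h-x)$. For the boundary solution, the numbers
\begin{equation}
y_1,\ \dots,\ y_N,\ P(x)=y_{N+1}-\sigma y_N\label{eq:minors}
\end{equation}
are the leading principal minors of $h-x$. By Sturm's theorem, if none
of them vanishes, the number of sign changes in \eqref{eq:minors} is the
number of eigenvalues below $x$. Also, the eigenvector of $\lambda_j$
has nonzero end components and changes sign exactly $j-1$ times.

Below, $c$ and $C$ are positive constants which depend only on $W$ and
on the parameters declared fixed. The phrase ``for large $N$'' has the
same dependence.

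\subsection{Proof}

We first bound the determinants $D_I$ (Lemma \ref{lem:det}), which gives
Theorem \ref{thm:explicit}. We then bound each gap in terms of its
position in the spectrum (Proposition \ref{prop:lower}). A comparison
with square barriers shows that only an outermost gap can be minimal.
Finally we determine the potentials that minimize this gap
(Propositions \ref{prop:shape}--\ref{prop:bang}).

\subsubsection{Proof of the closed-form bound}

For $0\le x\le W+4$ define $\omega(x)$ and $\kappa(x)>0$ by
\begin{equation}
\omega(x)=\max\{W-x,\ W/2,\ x-4\},\qquad 2\cosh\kappa(x)=2+\omega(x).
\end{equation}
Then $\kappa(W/2)\le\kappa(x)\le\gamma$.

\begin{lem}\label{lem:det}
For $0\le x\le W+4$ we have $|D_I(x)|\le U_{|I|}(2\cosh\kappa(x))$.
Consequently, there is $C_0=C_0(W)\ge1$ such that every solution of
\eqref{eq:rec} satisfies
\begin{equation}
Y_b\le C_0e^{\kappa(x)(b-a)}Y_a\qquad(a\le b).\label{eq:growth}
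\end{equation}
\end{lem}

\begin{proof}
Write $2+V_n-x=s+\tau_n$. Expanding the determinant in the variables
$\tau_n$ gives
\begin{equation}
D_I=\sum_{S\subset I}\ \prod_{n\in S}\tau_n\ \prod_JU_{|J|}(s),
\label{eq:expand}
\end{equation}
where $J$ runs over the maximal intervals of $I\setminus S$. Choose $s$
to be the point of $[-2,2]$ nearest to $2+W/2-x$. Then
$|\tau_n|\le\omega(x)$ and $|U_{|J|}(s)|\le U_{|J|}(2)$. Hence $|D_I|$
is at most the value of \eqref{eq:expand} at $s=2$,
$\tau_n\equiv\omega(x)$, which is $U_{|I|}(2+\omega(x))$. Now
\eqref{eq:growth} follows from \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\delta=\lambda_{j+1}-\lambda_j$ and
$x=(\lambda_j+\lambda_{j+1})/2$. The span of the two eigenvectors
contains a unit vector $\psi$ with $\psi_1=0$, and then $\psi_0=0$ as
well. The vector $\chi=(h-x)\psi$ has norm $\delta/2$. Solving for
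$\psi$ from the left end,
\[
\psi_{n+1}=-\sum_{l=1}^nD_{[l+1,n]}(x)\,\chi_l,\qquad1\le n\le N-1.
\]
By Lemma \ref{lem:det} the kernel is bounded by $U_{n-l}(2\cosh\gamma)$.
Young's convolution inequality gives
$1\le\frac\delta2\sum_{p=0}^{N-2}U_p(2\cosh\gamma)$, which is the first
inequality in \eqref{eq:explicit}. The second follows from
$\sinh p\gamma\le e^{p\gamma}/2$.
\end{proof}

\subsubsection{Dependence on the position in the spectrum}

For $x>0$ set
\begin{equation}
F_\nu(x)=\frac{Nx}{2\sinh\gamma}+\frac{\nu\pi\gamma}{\sqrt x}.
\end{equation}
The minimum of $F_\nu$ is $\beta_\nu N^{1/3}$, attained at
$x=(\nu\pi\gamma\sinh\gamma/N)^{2/3}$.

\begin{prop}\label{prop:nodes}
Fix an integer $\nu\ge1$. Let $m=\nu+1$ if $\sigma=1$, and $m=\nu$ if
$\sigma\in\{0,-1\}$. If $N\ge m$ and $\lambda_m\le x\le W+3$, then
\begin{equation}
\log|P(x)|\le\gamma N-\min\{F_\nu(x),\,cN\}+C.\label{eq:P}
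\end{equation}
\end{prop}

\begin{proof}
Put $x_*=\min\{W/2,1/5\}$. For $x_*\le x\le W+3$ we have
$\omega(x)\le W-x_*$, so $\kappa(x)\le\gamma-c$, and \eqref{eq:P}
follows from \eqref{eq:growth}.

Now let $x=2-2\cos k<x_*$, with $0<k<1/2$. By continuity we may assume
that no term of \eqref{eq:minors} vanishes. Put
$L=\lfloor\pi/k\rfloor-2$. For $0\le n\le L$ we have $U_n(2\cos k)\ge1$.
Using \eqref{eq:expand} with $s=2\cos k$ and $\tau_n=V_n\ge0$, we get
$D_I\ge1$ whenever $|I|\le L$. If $b$ is a node of the boundary solution
$y$, the second formula in \eqref{eq:transfer} therefore shows that
\begin{equation}
y_{b-L},\dots,y_b\ \text{have the same strict sign, and}\quad
Y_b\le Y_{b-L}.\label{eq:stretch}
\end{equation}
In particular, the intervals $[b-L,b]$ of distinct nodes are disjoint.

Let $p=0$ if $\sigma\le0$, and $p=\lceil\pi/(2k)\rceil$ if $\sigma=1$.
We claim:
\begin{enumerate}
\item[(i)] $y_{-p}\le0$ and $Y_{-p}\le2$;
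\item[(ii)] $y$ has at least $m$ nodes in $[1,N+p]$;
\item[(iii)] $|P(x)|\le CY_{N+p}$.
\end{enumerate}
There are at least $m$ sign changes in \eqref{eq:minors}. So for (ii) it
is enough to find a node in $[N,N+p]$ when $y_NP(x)<0$. If $\sigma\le0$,
this inequality makes $N$ a node, and (i) and (iii) are immediate.

Let $\sigma=1$ and put $\alpha=k(p+\frac12)\in(\frac\pi2,\pi)$. For
$n\le1$ we have $y_n=\cos(k(n-\frac12))/\cos\frac k2$, which gives (i).
For (ii), suppose that $y_N>0>P(x)$; the opposite signs are treated in
the same way. Either $y_{N+1}\le0$, or
\[
y_{N+p+1}=\frac{y_N+y_{N+1}}{2\cos(k/2)}\cos\alpha
+\frac{P(x)}{2\sin(k/2)}\sin\alpha<0 .
\]
In both cases there is a node in $[N,N+p]$. Finally, the quantity
\[
\cos^2(k/2)\,(y_{n+1}-y_n)^2+\sin^2(k/2)\,(y_{n+1}+y_n)^2
\]
is constant for $n\ge N$, and this gives (iii).

Take $m$ nodes in $[1,N+p]$. Since $y_{-p}\le0<y_1$, their intervals
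$[b-L,b]$ lie in $[-p,N+p]$, by \eqref{eq:stretch}. Apply
\eqref{eq:stretch} on these intervals and \eqref{eq:growth} on the $m+1$
remaining pieces. With $\kappa=\kappa(x)$ this yields
\[
\log|P(x)|\le\kappa(N+2p-mL)+C\le\kappa N-\nu\pi\frac\kappa k+C.
\]
Here $2\cosh\gamma-2\cosh\kappa=x$, so
$\gamma-Cx\le\kappa\le\gamma-x/(2\sinh\gamma)$. Since
$k=\sqrt x\,(1+O(x))$, we also have $\kappa/k\ge\gamma/\sqrt x-C$. Hence
$\log|P(x)|\le\gamma N-F_\nu(x)+C$.
\end{proof}

The next lemma shows that a tight group of eigenvalues forces $P$ to be
large just above it.

\begin{lem}\label{lem:Markov}
Fix $r\ge1$. For large $N$ and $1\le j\le N-r$,
\begin{equation}
(\lambda_{j+r}-\lambda_j)^{-r}\le(8N^6)^{r+1}
\max\Big\{1,\ \max_{0\le s\le1/N}|P(\lambda_{j+r}+s)|\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_{j+r}$, let $\psi$ be its unit eigenvector, and
put $Q(x)=\prod_{i\notin[j,j+r]}(\lambda_i-x)$. By Cramer's rule
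$(h-x)^{-1}_{1N}=1/P(x)$. Comparing residues at $\lambda$,
\begin{equation}
1\le|\psi_1\psi_N|^{-1}=|P'(\lambda)|
\le(\lambda_{j+r}-\lambda_j)^r|Q(\lambda)|.\label{eq:residue}
\end{equation}
The polynomial $p(s)=s^{r+1}Q(\lambda+s)(1-s)^{N^3}$ has degree at most
$2N^3$. On $[0,1]$ it satisfies $|p(s)|\le|P(\lambda+s)|(1-s)^{N^3}$.
For $s\ge1/N$ this is at most $(W+5)^Ne^{-N^2}\le1$. Since
$|Q(\lambda)|\le|p^{(r+1)}(0)|$, the lemma follows from
\eqref{eq:residue} and $r+1$ applications of \eqref{eq:Markov}.
\end{proof}

\begin{prop}\label{prop:lower}
Fix integers $r,\nu\ge1$ and let $\sigma\in\{0,1\}$. For large $N$, if
$1\le j\le N-r$ and $\min\{j+r-\sigma,\,N+1-j\}\ge\nu$, then
\begin{equation}
(\lambda_{j+r}-\lambda_j)^r\ge
N^{-C}\exp\left(-\gamma N+\beta_\nu N^{1/3}\right).
\end{equation}
\end{prop}

\begin{proof}
We may assume $\lambda_{j+r}-\lambda_j\le1/2$. If
$\lambda_{j+r}\le W+5/2$, then Proposition \ref{prop:nodes} applies on
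$[\lambda_{j+r},\lambda_{j+r}+1/N]$, because $j+r\ge\nu+\sigma$. It
gives $\log|P|\le\gamma N-\beta_\nu N^{1/3}+C$ there, and Lemma
\ref{lem:Markov} gives the claim. Otherwise $\lambda_j>W+2$, and we
apply \eqref{eq:flip}. The new boundary parameter is $-\sigma\le0$. The
highest eigenvalue of the new group is less than $2$ and has index
$N+1-j\ge\nu$. So the same argument applies.
\end{proof}

\subsubsection{The extremal potentials}

From here to the end of the proof, $\sigma\in\{0,1\}$, $\nu=2-\sigma$
and $N$ is large. Let $V^\ell$ equal $W$ for $\ell<n\le N-\ell$ and $0$
elsewhere, and let $d(\ell)$ be its lowest gap $\lambda_2-\lambda_1$.
Put
\begin{equation}
w=\ell+\frac\theta2,\qquad
\Lambda=\frac{\beta_\nu}{3\gamma}N^{1/3}
=\left(\frac{\nu^2\pi^2N}{8\gamma\sinh\gamma}\right)^{1/3}.
\label{eq:Lambda}
\end{equation}

\begin{prop}\label{prop:square}
Fix $K>1$. Uniformly for $\Lambda/K\le\ell\le K\Lambda$,
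\begin{equation}
d(\ell)=\frac AN\,\frac{\Lambda^3}{w^3}\,
\exp\left(-\gamma N+2\gamma w+\frac{\gamma\Lambda^3}{w^2}\right)
\left(1+O(N^{-1/3})\right).\label{eq:square}
\end{equation}
\end{prop}

This is proved in Appendix \ref{app:square}. Taking logarithms,
\begin{align}
\log d(\ell)&=\log\frac AN-\gamma N+\beta_\nu N^{1/3}+G(w)+O(1/\Lambda),
\label{eq:logd}\\
G(w)&=\gamma\,\frac{(w-\Lambda)^2(2w+\Lambda)}{w^2}-3\log\frac w\Lambda .
\nonumber
\end{align}
Choosing $\ell$ with $|w-\Lambda|\le1$, we obtain
\begin{equation}
\log\delta_N\le\log\frac AN-\gamma N+\beta_\nu N^{1/3}+\frac C\Lambda .
\label{eq:upper}
\end{equation}

Let $(V,j)$ minimize $\lambda_{j+1}-\lambda_j$; such a pair exists by
compactness. Apply Proposition \ref{prop:lower} with $r=1$ and with
$\nu+1$ in place of $\nu$. Since $\beta_{\nu+1}>\beta_\nu$, the bound
\eqref{eq:upper} forces
\[
\min\{j+1-\sigma,\ N+1-j\}\le2-\sigma .
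\]
Thus $j=1$, or else $\sigma=0$ and $j=N-1$. The symmetry \eqref{eq:flip}
reduces the second case to the first. So we assume that $V$ minimizes
$\lambda_2-\lambda_1$ over $[0,W]^N$.

Let $u$ and $v$ be the unit eigenvectors of $\lambda_1$ and $\lambda_2$,
with $u>0$ and $v_1>0>v_N$, and put $f_n=v_n/u_n$. Summing the
eigenvalue equations gives
\[
u_nu_{n+1}(f_n-f_{n+1})=(\lambda_2-\lambda_1)\sum_{l=1}^nu_lv_l,
\qquad1\le n<N.
\]
The sum is positive, because $v$ changes sign once and is orthogonal to
$u$. Hence $f$ is strictly decreasing. By the Feynman--Hellmann formula,
$\partial(\lambda_2-\lambda_1)/\partial V_n=u_n^2(f_n^2-1)$. Minimality
therefore gives
\begin{equation}
V_n>0\ \Rightarrow\ |f_n|\le1,\qquad\qquad
V_n<W\ \Rightarrow\ |f_n|\ge1.\label{eq:first}
\end{equation}

\begin{prop}\label{prop:shape}
We have $\lambda_2\le CN^{-2/3}$. There are sites $a\le CN^{1/3}$ and
$b\ge N-CN^{1/3}$ such that $V_n=0$ outside $[a,b]$ and $V_n=W$ for
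$a<n<b$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Markov} and \eqref{eq:upper}, some
$x\in[\lambda_2,\lambda_2+1/N]$ satisfies
\begin{equation}
\log|P(x)|\ge\gamma N-CN^{1/3}.\label{eq:large}
\end{equation}
Comparison with the constant potential $W$ gives $\lambda_2\le W+2$. So
Proposition \ref{prop:nodes} applies with $m=2$, and shows that
$F_\nu(x)\le CN^{1/3}$. Hence $\lambda_2\le x\le CN^{-2/3}$.

If $V$ vanishes on $I$, then $|D_I(x)|\le|I|+1$. Thus \eqref{eq:large}
excludes $V\equiv0$. Let $a$ and $b$ be the first and last sites with
$V_n>0$. Using this estimate outside $[a,b]$ and \eqref{eq:growth}
inside, we get $|P(x)|\le CN^2e^{\gamma(b-a)}$. Therefore
$b-a\ge N-CN^{1/3}$. For $a<n<b$ we have $1\ge f_a>f_n>f_b\ge-1$, so
$V_n=W$ by \eqref{eq:first}.
\end{proof}

Write $n^*=N+1-n$. Let $i\ge0$ be the least integer such that $V_n=W$
for all $i<n<i^*$. Proposition \ref{prop:shape} gives $i\le CN^{1/3}$.
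Also $i\ge1$, since $\lambda_2<W$. Reflecting the chain if necessary, we
assume $V_i\le V_{i^*}$. Then
\begin{equation}
V_i<W,\qquad V_n=0\ \text{ for }n<i,\qquad f_i\ge1.\label{eq:i}
\end{equation}
The last inequality holds because $|f_i|\ge1$ and $f_i>f_{i+1}\ge-1$. In
particular $v_n>0$ for $1\le n\le i$.

\begin{prop}\label{prop:sym}
The potential is symmetric: $V_n=V_{n^*}$ for all $n$.
\end{prop}

\begin{proof}
We have $V_{n^*}\ge V_n$ for $n\le i$. Suppose that one of these
inequalities is strict. For an eigenvector $\psi$ with eigenvalue
$\lambda<W$, put $\tilde\psi_n=\psi_{n^*}$. This is an eigenvector for
the reflected potential, so
\begin{equation}
\mathcal W_n:=\psi_n\tilde\psi_{n+1}-\psi_{n+1}\tilde\psi_n
=\sum_{l=1}^n(V_{l^*}-V_l)\,\psi_l\tilde\psi_l.\label{eq:wronski}
\end{equation}
The two potentials agree strictly between $i$ and $i^*$. By
\eqref{eq:transfer},
\[
\tilde\psi_i=D\psi_{i+1}-D'\psi_i,\qquad
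\psi_i=D\tilde\psi_{i+1}-D'\tilde\psi_i,
\]
with the same $D'$ in both formulas and with
$D=U_{N-2i}(2+W-\lambda)>0$. Eliminating $D'$,
\begin{equation}
\psi_i^2-\psi_{i^*}^2=D\,\mathcal W_i.\label{eq:reflect}
\end{equation}

For $\psi=u$ we have $\mathcal W_i>0$, so $u_i>u_{i^*}$.

For $\psi=v$ we first show that $\tilde v_n<0$ for $1\le n\le i$. This
holds for $n=1$. If it holds up to some $n<i$, then $\mathcal W_n\le0$
by \eqref{eq:wronski}, and so $v_n\tilde v_{n+1}\le v_{n+1}\tilde v_n<0$.
This completes the induction. It follows that $\mathcal W_i<0$, and
\eqref{eq:reflect} gives $-v_{i^*}>v_i$.

Together these give $f_{i^*}<-f_i\le-1$. By monotonicity and
\eqref{eq:first}, $V_n=0$ for all $n\ge i^*$. This contradicts the
assumed strict inequality.
\end{proof}

\begin{prop}\label{prop:bang}
We have $V_i=V_{i^*}=0$, that is, $V=V^i$.
\end{prop}

\begin{proof}
Regard $t=V_i=V_{i^*}$ as a variable. The potential stays symmetric, so
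$u$ is even and $v$ is odd under $n\mapsto n^*$. Let $M_0$ and $M$ be
the principal submatrices of $h$ on $[1,i-1]$ and on $[i+1,i^*-1]$. They
do not depend on $t$. At the minimizer their spectra lie above
$\lambda_2$. For $M$ this holds because $M\ge W$. For $M_0$ it holds
because the leading minors of $M_0-\lambda_2$ are
$v_2/v_1,\dots,v_i/v_1$, which are positive.

Let $e^\pm=e_{i+1}\pm e_{i^*-1}$, where $e_n$ are the coordinate
vectors, and define
\[
g_\pm(x)=x-2+(M_0-x)^{-1}_{i-1,i-1}
+\tfrac12\left\langle e^\pm,(M-x)^{-1}e^\pm\right\rangle .
\]
If $i=1$, the term with $M_0$ is replaced by $\sigma$. Eliminating the
two blocks from the eigenvalue equation at site $i$ gives, for $t$ near
its minimizing value,
\begin{equation}
g_+(\lambda_1(t))=t=g_-(\lambda_2(t)).\label{eq:Schur}
\end{equation}
By Cramer's rule and the spectral theorem,
\begin{equation}
g_+(x)-g_-(x)=\Delta(x):=\frac2{\det(M-x)},\qquad
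g_-(x)=x+\mathrm{const}+\sum_s\frac{a_s}{\mu_s-x},\label{eq:g}
\end{equation}
with $a_s\ge0$ and $\mu_s>\lambda_2$.

Suppose that the minimizing value of $t$ is positive. It is then an
interior minimum, so $\lambda_1'=\lambda_2'$ and
$\lambda_1''\le\lambda_2''$. Since $g_\pm'\ge1$, differentiating
\eqref{eq:Schur} twice gives
\[
g_-'(\lambda_2)=g_+'(\lambda_1),\qquad
g_-''(\lambda_2)\le g_+''(\lambda_1).
\]
With $\delta=\lambda_2-\lambda_1$ now fixed, put
\[
\Phi(x)=g_-(x+\delta)-g_-(x)=\delta+\sum_s\phi_s(x),\qquad
\phi_s(x)=\frac{a_s\delta}{(\mu_s-x)(\mu_s-\delta-x)}.
\]
The relations above say that
\begin{equation}
\Phi=\Delta,\qquad\Phi'=\Delta',\qquad\Phi''\le\Delta''
\qquad\text{at }x=\lambda_1.\label{eq:second}
\end{equation}
At this point, with $\alpha_1=(\mu_s-\lambda_1)^{-1}$ and
$\alpha_2=(\mu_s-\lambda_2)^{-1}$, we have
$\phi_s'=(\alpha_1+\alpha_2)\phi_s$ and
$\phi_s''=((\alpha_1+\alpha_2)^2+\alpha_1^2+\alpha_2^2)\phi_s$. Hence
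$\phi_s\phi_s''\ge\frac32(\phi_s')^2$. The Cauchy--Schwarz inequality
then gives $\Phi\Phi''\ge\frac32(\Phi')^2$.

On the other hand, $\Delta'=S_1\Delta$ and
$\Delta''=(S_1^2+S_2)\Delta$, where
$S_p=\operatorname{Tr}(M-\lambda_1)^{-p}$. So \eqref{eq:second} implies
$S_1^2\le2S_2$. The eigenvalues of $M-\lambda_1$ lie in $[W/2,W+4]$.
Thus $S_2\le2S_1/W$, and
\[
\frac{N-2i}{W+4}\le S_1\le\frac4W .
\]
This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $V=V^\ell$ with $1\le\ell\le CN^{1/3}$. To bound
$\ell$ from below, note that
\begin{equation}
\lambda_1\ge\sum_{n=1}^{N-1}(u_{n+1}-u_n)^2
+W\sum_{\ell<n\le N-\ell}u_n^2.\label{eq:form}
\end{equation}
For $n\le\ell$ this gives
$u_n^2\le2u_{\ell+1}^2+2\ell\lambda_1\le C\ell\lambda_1$, and likewise
in the other well. Summing over all sites,
$1\le C\ell^2\lambda_1\le C\ell^2N^{-2/3}$. So
$\Lambda/K\le\ell\le K\Lambda$ for some $K=K(W)$, and \eqref{eq:logd}
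applies to $\delta_N=d(\ell)$.

In this range
$G(w)\ge\big(c(w-\Lambda)^2-3|w-\Lambda|\big)/\Lambda$, while
\eqref{eq:upper} gives $G(w)\le C/\Lambda$. Therefore $w=\Lambda+O(1)$
and $G(w)=O(1/\Lambda)$. This proves \eqref{eq:main}. Returning to
$\varepsilon=W-V$ and to the eigenvalues of $H$ gives
\eqref{eq:extremal}.
\end{proof}

\subsection{Remarks on optimality}

\begin{enumerate}
\item Theorem \ref{thm:explicit} is strictly stronger than
\eqref{eq:RKFS} and than the bound of \cite[Theorem 2.3]{LS} for every
$N\ge2$ and $W>0$. Each of those is at most $\pi/\sum_{p=0}^{N-1}\rho^p$
with some $\rho\ge W+2$. Since $U_p(W+2)\le\rho^p$, the first bound in
\eqref{eq:explicit} is at least $2\rho/\sum_{p=0}^{N-1}\rho^p$, and
$2\rho>\pi$.

\item For fixed $N\ge3$ and $W\to\infty$, Theorem \ref{thm:explicit} is
sharp including its constant: $\delta_N\sim2W^{2-N}$. Indeed, $V^1$ has
$\lambda_2\le2$. For $W>2$, equations \eqref{eq:Schur} and \eqref{eq:g}
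with $g_-'\ge1$ give $d(1)\le\Delta(\lambda_1)\le2(W-2)^{2-N}$. As
$W\to0$ the bound tends to $4/(N(N-1))$, which is the order of the
smallest gap of the free chain.

\item Consider an Anderson model whose single site distribution is
supported in $[0,W]$, with both endpoints in the support. The potentials
\eqref{eq:extremal} lie in the support of the product measure. So for
$N\ge N_0(W)$ the number $\delta_N$ is also the best almost sure lower
bound on the level spacings. This covers the uniform and the Bernoulli
distributions.

\item We have not computed $N_0(W)$, and we make no claim about the
minimizers for shorter chains.
\end{enumerate}

\section{Applications}\label{sec:app}

\subsection{Bound on clusters of eigenvalues}

A group of $r+1$ eigenvalues cannot be nearly as tight as a pair: the
exponential rate is divided by $r$.

\begin{thm}\label{thm:cluster}
Fix $W>0$, $\sigma\in\{0,1\}$ and $r\ge1$, and let $\nu=r+1-\sigma$.
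Then
\begin{equation}
\log\min_{\varepsilon,j}\,(E_{j+r}-E_j)
=\frac{-\gamma N+\beta_\nu N^{1/3}}r+O(\log N).
\end{equation}
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}, whose hypothesis holds
for all $1\le j\le N-r$.

For the upper bound, let $x=2-2\cos k$ be the minimum point of $F_\nu$,
and let $\kappa=\kappa(x)$. We construct two wells with a bound state at
energy $x$. The first is on $\mathbb Z$ and occupies
$n_1=\lceil\pi/k\rceil$ consecutive sites. The second is on the
half-line $n\ge1$ with boundary condition $\sigma$, and occupies the
first $n_0=\lceil(2-\sigma)\pi/(2k)\rceil$ sites. In each case the
potential is a constant $t$ in the well and $W$ outside.

For $t=0$ the bottom of the spectrum is at most $x$. This follows by
restricting to the well, where the lowest eigenvalue is
$2-2\cos(\pi/(n_1+1))$, or $2-2\cos(\pi/(2n_0+1))$ for the half-line
with $\sigma=1$. For $t=W$ the bottom of the spectrum is $W>x$. By
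continuity it equals $x$ for some $t\in[0,W]$. It is then an eigenvalue,
since the essential spectrum starts at $W$. The unit eigenfunction is
bounded by $e^{-\kappa p}$ at distance $p$ from the well.

Place a half-line well at each end of the chain and $r-1$ wells of the
first kind between them. Put $V=W$ elsewhere, leaving at least
\[
q=\left\lfloor\frac{N-2n_0-(r-1)n_1}r\right\rfloor
=\frac{N-\nu\pi/k}r+O(1)
\]
sites between consecutive wells. Set each of the $r+1$ eigenfunctions to
zero beyond distance $q$ from its well. The resulting vectors $\phi$
satisfy $\|(h-x)\phi\|\le2e^{-\kappa q}$, and their Gram matrix is
$I+O(Ne^{-\kappa q})$. Hence $\|(h-x)\psi\|\le Ce^{-\kappa q}\|\psi\|$
on a space of dimension $r+1$. So $h$ has $r+1$ eigenvalues within
$Ce^{-\kappa q}$ of $x$. Finally,
$\kappa=\gamma-x/(2\sinh\gamma)+O(x^2)$ gives
\[
r\kappa q=\gamma N-F_\nu(x)+O(1)=\gamma N-\beta_\nu N^{1/3}+O(1).
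\qedhere
\]
\end{proof}

\subsection{Bound for periodic boundary conditions}

On a ring two eigenvalues may coincide, as noted in \cite{RKFS}. Three
or more eigenvalues still repel, and the optimal rate can be found.

\begin{thm}
Fix $W>0$ and $r\ge2$. Impose $u_0=u_N$ and $u_{N+1}=u_1$, and count the
eigenvalues with multiplicity. For large $N$,
\begin{equation}
cN^{-2}e^{-\gamma N/(r+1)}\le\min_{\varepsilon,j}\,(E_{j+r}-E_j)
\le e^{-\gamma N/(r+1)+CN^{1/3}}.
\end{equation}
\end{thm}

\begin{proof}
Now $P=T-2$, where $T=D_{[1,N]}-D_{[2,N-1]}$ is the Floquet
discriminant. By Lemma \ref{lem:det}, $|P|\le Ce^{\gamma N}$ on the
interval $[0,W+4]$, which contains the spectrum. Floquet theory shows
that $T$ takes the value $-2$ in each interval
$(\lambda_{2i-1},\lambda_{2i})$. Since $r\ge2$, the interval
$[\lambda_j,\lambda_{j+r}]$ contains a point where $P=-4$. It also
contains $r+1$ zeros of $P$. Let $\Gamma$ be its length. The remainder
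formula for polynomial interpolation and \eqref{eq:Markov} give
\[
4\le\Gamma^{r+1}\max_{[0,W+4]}|P^{(r+1)}|
\le C\,\Gamma^{r+1}N^{2(r+1)}e^{\gamma N}.
\]
This is the lower bound. For the upper bound, place on the ring $r+1$
wells of the first kind from the proof of Theorem \ref{thm:cluster},
with at least $q=\lfloor N/(r+1)\rfloor-n_1$ sites between them. The
same argument gives $r+1$ eigenvalues within $Ce^{-\kappa q}$ of $x$,
and $\kappa q\ge\gamma N/(r+1)-CN^{1/3}$.
\end{proof}

\subsection{Bound on the sensitivity of an eigenfunction}

Disorder averages of the derivative of an eigenfunction with respect to
the potential were estimated in \cite{RKFS}. Theorem \ref{thm:main}
determines the worst case up to a factor of order $N^{1/3}$.

\begin{cor}
Let $\sigma\in\{0,1\}$, and let $\psi^j$ be the real unit eigenvector of
$E_j$. For large $N$,
\begin{equation}
\frac{cN^{-1/3}}{\delta_N}\le
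\max_{\varepsilon,j,n}\left\|\frac{\partial\psi^j}{\partial\varepsilon_n}\right\|
\le\frac1{2\delta_N}.
\end{equation}
\end{cor}

\begin{proof}
First order perturbation theory gives
\[
\left\|\frac{\partial\psi^j}{\partial\varepsilon_n}\right\|^2
=(\psi^j_n)^2\sum_{l\ne j}\frac{(\psi^l_n)^2}{(E_j-E_l)^2}
\le\frac{(\psi^j_n)^2\left(1-(\psi^j_n)^2\right)}{\delta_N^2}
\le\frac1{4\delta_N^2}.
\]
For the lower bound take a minimizer $V^\ell$ and $\psi^j=u$. By
\eqref{eq:form}, the weight of $u$ on the barrier is at most
$\lambda_1/W\le1/2$. So some site $n$ in a well has $u_n^2\ge1/(4\ell)$.
There $|v_n|\ge u_n$, by \eqref{eq:first}. Keeping only the term of $v$
in the sum, the norm is at least $1/(4\ell\delta_N)$.
\end{proof}

\appendix

\section{Expression for $d(\ell)$}\label{app:square}

\begin{proof}[Proof of Proposition \ref{prop:square}]
Restricting to the two wells and using the min-max principle gives
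$\lambda_2\le2-2\cos(\pi/(\ell+1))$. The inequality \eqref{eq:form}
holds for every $V^\ell$, and the estimate that follows it gives
$\lambda_1\ge c\ell^{-2}$. So for
$x=2-2\cos k\in[\lambda_1,\lambda_2]$ the number $k$ is of exact order
$N^{-1/3}$, and $\kappa=\kappa(x)$ solves $2\cosh\kappa=2+W-x$. All
estimates below are uniform on this interval.

For $0\le n\le\ell+1$ the boundary solution is a positive multiple of
\[
s_n=\sin\big(k(X-n)\big),\qquad X=\frac{\nu\pi}{2k}+\frac\sigma2 .
\]
The second eigenvector is odd and changes sign once, so it is positive
on $[1,\ell+1]$. Thus $X>\ell+1$ at $x=\lambda_2$, and hence on all of
$[\lambda_1,\lambda_2]$. Define
\[
R(x)=\frac{s_{\ell+1}}{s_\ell}-e^{-\kappa},\qquad
z(x)=e^{-\kappa(N+1-2\ell)}.
\]
On $[\ell,N+1-\ell]$ the first two eigenvectors are multiples of
$\cosh(\kappa(\frac{N+1}2-n))$ and $\sinh(\kappa(\frac{N+1}2-n))$.
Matching at the sites $\ell$ and $\ell+1$ gives the exact equations
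\begin{equation}
R=\frac{2z\sinh\kappa}{1+z}\ \text{ at }x=\lambda_1,\qquad
R=-\frac{2z\sinh\kappa}{1-z}\ \text{ at }x=\lambda_2.\label{eq:match}
\end{equation}
Differentiating the recursion for $s_{n+1}/s_n$ gives
\begin{equation}
-R'(x)=\frac1{s_\ell^2}\sum_{n=1}^\ell s_n^2
+\frac{e^{-\kappa}}{2\sinh\kappa}>0.\label{eq:Rprime}
\end{equation}
So $R$ is monotone, and by \eqref{eq:match} it is $O(e^{-cN})$ on
$[\lambda_1,\lambda_2]$.

Put $\xi=X-\ell$, so that $0<k\xi<\pi$ and
$s_{\ell+1}/s_\ell=\cos k-\sin k\cot k\xi$. Since
\begin{equation}
\kappa=\gamma-\frac{k^2}{2\sinh\gamma}+O(k^4),\label{eq:kappa}
\end{equation}
we get $\sin k\cot k\xi=1-e^{-\gamma}+O(k^2)$. Therefore
\begin{equation}
\xi=\xi_0+O(k^2),\qquad
\xi_0=\frac1{1-e^{-\gamma}}=\frac{\theta+\sigma}2,\qquad
\frac{\nu\pi}{2k}=w+O(k^2).\label{eq:xi}
\end{equation}
It follows that $s_\ell=k\xi_0(1+O(k^2))$. Since $2kX=\nu\pi+\sigma k$,
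\[
\sum_{n=1}^\ell s_n^2=\frac\ell2
-\frac{\sin(k(2X-1))-\sin(k(2\xi-1))}{4\sin k}=\frac w2+O(1).
\]
Inserting these values in \eqref{eq:Rprime}, and inserting
\eqref{eq:kappa} and \eqref{eq:xi} in the definition of $z$, we find
\begin{align*}
-R'(x)&=\frac{2w^3}{\nu^2\pi^2\xi_0^2}\left(1+O(N^{-1/3})\right),\\
\log z(x)&=-\gamma(N+1+\theta)+2\gamma w+\frac{\gamma\Lambda^3}{w^2}
+O(N^{-1/3}).
\end{align*}
By \eqref{eq:match} and the mean value theorem,
\[
d(\ell)=\frac{2\nu^2\pi^2\xi_0^2\sinh\gamma}{w^3}\,z(\lambda_1)
\left(1+O(N^{-1/3})\right).
\]
Finally, $\nu^2\pi^2=8\gamma\Lambda^3\sinh\gamma/N$ by
\eqref{eq:Lambda}, and
$4\xi_0^2e^{-\gamma}\sinh^2\gamma=4\cosh^2(\gamma/2)=W+4$. This gives
\eqref{eq:square}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{RKFS} A. Rivkind, Y. Krivolapov, S. Fishman and A. Soffer,
Eigenvalue repulsion estimates and some applications for the
one-dimensional Anderson model, \emph{J. Phys. A} \textbf{44} (2011)
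305206; arXiv:1102.2109.

\bibitem{LS} Y. Last and B. Simon, Fine structure of the zeros of
orthogonal polynomials, IV. A priori bounds and clock behavior,
\emph{Comm. Pure Appl. Math.} \textbf{61} (2008) 486--538;
arXiv:math/0606038.

\bibitem{FSW} J. Fr\"ohlich, T. Spencer and P. Wittwer, Localization for
a class of one dimensional quasi-periodic Schr\"odinger operators,
\emph{Comm. Math. Phys.} \textbf{132} (1990) 5--25.

\bibitem{HSY} R. Han, W. Schlag and F. Yang, Cantor spectrum at a fixed
Diophantine frequency, arXiv:2611.31904.

\bibitem{KS} W. Kirsch and B. Simon, Universal lower bounds on
eigenvalue splittings for one dimensional Schr\"odinger operators,
\emph{Comm. Math. Phys.} \textbf{97} (1985) 453--460.

\bibitem{AHS} M. S. Ashbaugh, E. M. Harrell II and R. Svirsky, On
minimal and maximal eigenvalue gaps and their causes, \emph{Pacific J.
Math.} \textbf{147} (1991) 1--24.

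\bibitem{AB} M. S. Ashbaugh and R. Benguria, Optimal lower bound for the
gap between the first two eigenvalues of one-dimensional Schr\"odinger
operators with symmetric single-well potentials, \emph{Proc. Amer. Math.
Soc.} \textbf{105} (1989) 419--424.

\bibitem{JJ} M. Jarret and S. P. Jordan, The fundamental gap for a class
of Schr\"odinger operators on path and hypercube graphs, \emph{J. Math.
Phys.} \textbf{55} (2014) 052104; arXiv:1403.1473.

\bibitem{Ha} E. M. Harrell, Double wells, \emph{Comm. Math. Phys.}
\textbf{75} (1980) 239--261.

\bibitem{Te} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, American Mathematical Society, Providence, 2000.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and
Polynomial Inequalities}, Springer, New York, 1995.

\end{thebibliography}

\end{document}
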